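\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}\newcommand{\la}{\lambda}\newcommand{\eps}{\epsilon}
\newcommand{\CC}{{\mathbb C}}\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\nn}{{\mathbf n}}\newcommand{\XX}{{\mathbf X}}
\newcommand{\bt}{{\mathbf t}}\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cO}{{\mathcal O}}\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}\newcommand{\cF}{{\mathcal F}}
\newcommand{\tU}{\widetilde U}\newcommand{\oSh}{\overline{Sh}}
\newcommand{\sa}{{\mathsf a}}\newcommand{\sbb}{{\mathsf b}}
\newcommand{\sx}{{\mathsf x}}\newcommand{\sy}{{\mathsf y}}
\DeclareMathOperator{\Imm}{Im}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\ev}{ev}
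\DeclareMathOperator{\lcm}{lcm}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Vanishing conditions for Drinfeld currents]
{Vanishing conditions for Drinfeld currents:
Kac--Moody algebras and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetrizable Cartan matrix and $q$ not a root of unity, we give
explicit vanishing conditions for the correlation functions of Drinfeld
currents. They are complete if and only if, for every pair of simple
roots, one of $a_{\al\be}$, $a_{\be\al}$ divides the other. In that case
we also obtain a presentation of the algebra of currents. In general,
conditions involving arbitrarily many simple roots are needed. In finite
type at a root of unity, we show that Enriquez's conditions describe the
algebra generated by the divided powers whenever the order of $q^2$
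exceeds twice the lacing number. This threshold cannot be lowered.
\end{abstract}

\maketitle

\subsection*{Introduction}
We ask which rational functions occur as correlation functions of Drinfeld
currents. Let $(a_{\al\be})$ be a symmetrizable generalized Cartan matrix,
indexed by an ordered set of simple roots. Let $d_\al$ be positive integers
such that $(\al,\be)=d_\al a_{\al\be}$ is symmetric. Fix $q\in\CC^\times$
and put $q_\al=q^{d_\al}$. Let $\tU$ be the algebra generated by the modes
of the currents $e_\al(z)=\sum_n e_\al[n]z^{-n}$, with the vertex relations
$$
(q^{(\al,\be)}z-w)\,e_\al(z)e_\be(w)=(z-q^{(\al,\be)}w)\,e_\be(w)e_\al(z).
$$
When $a_{\al\be}=0$, we require instead that the two currents commute.

Give $e_\al[n]$ the degree $n$. Let $V$ be a graded module whose degrees
are bounded above, and let $v\in V$ and $\xi\in V^*$ be homogeneous. As in
\cite{E}, the correlation functions have the form
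\begin{equation}\label{corr}
\Big\langle \xi,\prod_\al\prod_{i=1}^{n_\al}e_\al(z_i^{(\al)})\,v\Big\rangle
=\frac{\prod_\al\prod_{i<j}(z_i^{(\al)}-z_j^{(\al)})}
{\prod(q^{(\al,\be)}z_i^{(\al)}-z_j^{(\be)})}\;A .
\end{equation}
The denominator runs over the pairs of variables with $a_{\al\be}\ne0$,
ordered as on the left. The numerator $A$ lies in the ring $\oSh_\nn$,
$\nn=\sum n_\al\al$, of Laurent polynomials symmetric in each group
$(z_i^{(\al)})_i$. Our starting point is the following result. It is due
to Enriquez, except in type $G_2$, which requires an identity proved by Ding
and Jing.

\begin{thm}[\cite{E,DJ}]
Suppose that the matrix is of finite type and that the quantum Serre
relations hold in $V$. Then, whenever $a_{\al\be}<0$,
\begin{equation}\label{wheel}
A=0\quad\text{at}\quad
(z^{(\al)}_1,\dots,z^{(\al)}_{1-a_{\al\be}})
=(q_\al^{a_{\al\be}},q_\al^{a_{\al\be}+2},\dots,q_\al^{-a_{\al\be}})\,
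z^{(\be)}_1 .
\end{equation}
\end{thm}

The loci in (\ref{wheel}) are called wheels. Let $Sh$ be the subspace of
$\oSh=\bigoplus\oSh_\nn$ defined by (\ref{wheel}). The shuffle product of
Feigin and Odesskii \cite{FO} makes $\oSh$ an algebra, and there is a
morphism $\pi:\tU\to\oSh$ sending $e_\al[n]$ to $(z^{(\al)})^n$. For $q$
not a root of unity, $\tU/\Ker\pi$ is the positive half of the quantum loop
algebra \cite{HN}, and the numerators of its correlation functions span
$\Imm\pi$ (see sect.~\ref{sect:local}).

Enriquez expected that, in finite type, $\Imm\pi=Sh$ and the Serre
relations generate $\Ker\pi$. For generic $q$ this was proved by Negu\c t
and Tsymbaliuk \cite{NT}. For $q$ not a root of unity, Negu\c t extended it
to the \emph{strongly symmetrizable} matrices, those with
$\max(a_{\al\be},a_{\be\al})\ge-1$ for all $\al\ne\be$
(\cite[\S3.12]{N3}, \cite[Example 2.9]{HN}). He also described $\Imm\pi$
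and $\Ker\pi$ for symmetric matrices \cite{N1}. For the other matrices,
\cite{N2} shows that conditions and relations of wheel type exist, without
determining them. See \cite{NT2} for a recent list of the known cases.

We first treat arbitrary symmetrizable matrices. For $a_{\al\be}<0$, put
$L=\lcm(d_\al,d_\be)$ and $g=\gcd(a_{\al\be},a_{\be\al})>0$, so that
$(\al,\be)=-gL$. Take integers
$$
m\ge1,\qquad k,k'\ge m-1,\qquad k+k'=g+2m-2 .
$$
The corresponding \emph{ladder condition} is that $A$ becomes divisible by
$(x-y)^m$ under the substitution
\begin{equation}\label{ladder}
\begin{aligned}
(z^{(\al)}_1,z^{(\al)}_2,\dots,z^{(\al)}_{1+kL/d_\al})
 &=(q^{-kL},q^{-kL+2d_\al},\dots,q^{kL})\,x,\\
(z^{(\be)}_1,z^{(\be)}_2,\dots,z^{(\be)}_{1+k'L/d_\be})
 &=(q^{-k'L},q^{-k'L+2d_\be},\dots,q^{k'L})\,y .
\end{aligned}
\end{equation}
The case $k'=0$ is (\ref{wheel}). For a symmetric matrix, these are the
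zig-zag conditions of \cite{N1}.

\begin{thm}\label{main}
Suppose that $q$ is not a root of unity.

1) The elements of $\Imm\pi$ satisfy all the ladder conditions.

2) These conditions characterize $\Imm\pi$ if and only if
\begin{equation}\tag{D}
\text{for all $\al\ne\be$, one of $a_{\al\be}$, $a_{\be\al}$ divides
the other.}
\end{equation}

3) If {\rm(D)} holds, the ideal $\Ker\pi$ is generated by the modes of the
series (\ref{rho}), one series for each ladder condition.

4) If the matrix is not strongly symmetrizable, then $\Imm\pi\ne Sh$, and
the Serre relations do not generate $\Ker\pi$.
\end{thm}

Symmetric and strongly symmetrizable matrices satisfy (D), and so does
$\left(\begin{smallmatrix}2&-4\\-2&2\end{smallmatrix}\right)$, which is
neither. The matrix
$\left(\begin{smallmatrix}2&-3\\-2&2\end{smallmatrix}\right)$ does not.
Part 4) shows that Negu\c t's extension of Enriquez's expectation is the
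best possible. The theorem is proved in sects.~\ref{sect:proof} and
\ref{sect:pres}, using the combinatorics of sect.~\ref{sect:ladders}.

In all the cases above, the conditions and the relations involve two simple
roots at a time. One might hope that a longer list of this kind would cover
every symmetrizable matrix. We disprove this in sect.~\ref{sect:many}.

\begin{thm}\label{many}
Suppose that $q$ is not a root of unity.

1) For every $n\ge1$, there is a symmetrizable matrix of rank $3n$ with the
following properties. The ideal $\Ker\pi$ is not generated by elements
each of which omits some simple root. Moreover, there is an
$A\notin\Imm\pi$, involving all the simple roots, whose coefficients with
respect to any one group $(z_i^{(\al)})_i$ all lie in $\Imm\pi$.

2) For every finite quiver $Q$, there are a symmetrizable matrix with
entries $\ge-12$, a degree $\nn$, and a substitution of the form
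$z_i^{(\al)}=q^{h}x_v$ (with $h\in\ZZ$ and $v$ a vertex of $Q$), under which
$(\Imm\pi)_\nn$ generates the ideal
$$
\Big(\prod_{(v\to v')\in F}(x_v-x_{v'})\Big)_F\subset\CC[[x_v-1]].
$$
Here $F$ runs over the sets of arrows which meet every oriented cycle of
$Q$.
\end{thm}

We do not describe $\Imm\pi$ when (D) fails. By 2), a description for all
matrices would have to account for the cycles of every quiver.

Finally we return to finite type, where \cite{E} allows arbitrary $q$. At a
root of unity $\pi$ does not map onto $Sh$, and one must adjoin the
elements $(z^{(\al)}_1\cdots z^{(\al)}_b)^n$. For generic $q$, these are
the images of the divided powers $e_\al[n]^b/[b]^!_{q_\al}$, up to a power
of $q$. Let $\cD$ be the subalgebra which they generate.

\begin{thm}\label{roots}
Let the matrix be indecomposable of finite type, with $\min d_\al=1$ and
$\max d_\al=r$. Let $\eps$ be a root of unity and $\ell$ the order of
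$\eps^2$.

1) If $\ell>2r$, then $Sh=\cD$, both at $q=\eps$ and over the local ring
$R=\CC[q]_{(q-\eps)}$. Moreover, the algebra $Sh$ at $q=\eps$ is the
reduction modulo $q-\eps$ of the algebra $Sh$ over $R$.

2) If $\ell=2r$, then $Sh\ne\cD$ at $q=\eps$, in every type other than
$A_1$ and $A_2$.
\end{thm}

Together with \cite{NT}, part 1) identifies the space defined by
(\ref{wheel}) with the specialization of Lusztig's form. The proof, in
sect.~\ref{sect:roots}, is uniform in the type. Shuffle descriptions of
Lusztig's form were obtained in types $A$--$D$ and $G_2$ in
\cite{T,HT1,HT2}. The main point here is that no further condition appears
after specialization. We do not classify the orders $\ell<2r$.

\section{Local form of the correlation functions}\label{sect:local}

Fix $\nn$ and rename the variables $z_1,\dots,z_N$. The simple root
attached to $z_a$ is its \emph{colour}. Put
$P=\CC[z_1^{\pm1},\dots,z_N^{\pm1}]$ and $G=\prod S_{n_\al}$, so that
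$\oSh_\nn=P^G$. Let $a\ne b$ have colours $\al,\be$. Define $\delta_{ab}$
to be $z_a-z_b$, $1$ or $-1$ according as $\al=\be$, $\al<\be$ or
$\al>\be$. Put
$$
u_{ab}=\begin{cases}q^{(\al,\be)}z_a-z_b&\text{if }(\al,\be)\ne0,\\
\delta_{ab}&\text{if }(\al,\be)=0,\end{cases}
\qquad\qquad \zeta_{ab}=\frac{u_{ba}}{\delta_{ba}} .
$$
The shuffle product is
$$
A*A'=\sum_{I\sqcup J}A(z_I)A'(z_J)\prod_{a\in I,\,b\in J}\zeta_{ab},
$$
where the sum is over the splittings of the variables into two sets of the
appropriate degrees.

For an ordering $\si$ of the variables, let $[\si]$ be the product of the
currents in that order. For $p\in P$, let $p[\si]\in\tU_\nn$ denote the
constant term of the product of $p$ and $[\si]$. Then $\tU_\nn$ is the
space of $G$-coinvariants of the $P$-module $M$ with generators $[\si]$ and
relations
\begin{equation}\label{swap}
u_{ab}[\cdots ab\cdots]+u_{ba}[\cdots ba\cdots]=0 .
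\end{equation}
In this notation,
\begin{equation}\label{pi}
\pi(p[\si])=\sum_{\tau\in G}\tau(p\,\zeta_\si),\qquad
\zeta_\si=\prod_{a\text{ before }b}\zeta_{ab}.
\end{equation}
So $\pi$ is a map of finitely generated $P^G$-modules, and
$(\Imm\pi)_\nn$ is an ideal.

The right side of (\ref{corr}) is $A/\prod_{a<b}\zeta_{ba}$. Its expansion
defines a linear form $\la_A$ on $\tU$, supported in degree $\nn$. By
\cite[Theorem 1.2]{N2}, $\la_A$ vanishes on $\Ker\pi$ if and only if
$A\in\Imm\pi$. (The functions $\zeta$ used there differ from ours by
monomials, which does not affect these ideals.) For homogeneous $A$, the
form $\la_A$ is a matrix coefficient of the graded module
$\tU/\{u:\la_A(\tU u)=0\}$, whose degrees are bounded above. This gives the
interpretation of $\Imm\pi$ stated in the introduction. It is not used in
the proofs.

We study $\pi$ one point at a time, as in \cite{N2}. Let $\Gamma$ be the
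graph with vertices $(\al,x)$, $x\in\CC^\times$, and with an arrow
$(\al,x)\to(\be,q^{(\al,\be)}x)$ whenever $(\al,\be)\ne0$, including
$\al=\be$. A point of $\Spec P^G$ is a finite multiset $\ga$ of vertices,
which we call a \emph{configuration}. A subscript $\ga$ will denote
completion at this point.

Choose a point of $\Spec P$ above $\ga$, with completed local ring $\cO$
and stabilizer $G_\ga$. Then $\oSh_\ga=\cO^{G_\ga}$, the module $\tU_\ga$
is the space of $G_\ga$-coinvariants of $\cO\otimes_PM$, and (\ref{pi})
holds with $G_\ga$ in place of $G$. Each variable now lies at a vertex, and
there is an arrow $e:a\to b$ exactly when $u_e:=u_{ab}$ is not a unit of
$\cO$. Call $e$ \emph{backward} for $\si$ if $b$ comes before $a$. Up to a
unit,
\begin{equation}\label{back}
\zeta_\si=\Delta_\ga^{-1}\prod_{e\text{ backward}}u_e,
\end{equation}
where $\Delta_\ga$ is the product of the $z_a-z_b$ over the pairs of
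variables lying at the same vertex.

A \emph{height function} is an integer-valued function $h$ on the vertices
of $\ga$ which increases by $(\al,\be)$ along each arrow from colour $\al$
to colour $\be$. One always exists when $q$ is not a root of unity. Given
$h$, the vertices of a connected component of $\ga$ have the form
$(\al,xq^h)$ with $x$ fixed. Within a component, the vertices and arrows
are therefore determined by colours and heights. For $e:a\to b$, we put
$\bar u_e=q^{-h(a)}z_a-q^{-h(b)}z_b$. This is a nonzero scalar multiple of
$u_e$, and the $\bar u_e$ sum to zero along every oriented cycle.

We call $\ga$ a \emph{chordless cycle} if it has no multiple vertex and its
arrows form a single oriented cycle, of length at least $3$, through all its
vertices.

\begin{lemma}\label{basic}
1) If $\ga$ contains no oriented cycle, then $\pi_\ga$ is bijective.

2) If $\ga$ has no multiple vertex, then $(\Imm\pi)_\ga$ is generated by
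the products $\prod_{e\in F}u_e$, where $F$ runs over the sets of arrows
which meet every oriented cycle.

3) If $\ga$ is a chordless cycle with a height function, then $\pi_\ga$ is
neither injective nor surjective.
\end{lemma}

\begin{proof}
1) Choose $\si_0$ with no backward arrow. Sorting any ordering into $\si_0$
by means of (\ref{swap}) shows that $[\si_0]$ generates $\cO\otimes M$.
Hence $[\si]\mapsto\zeta_\si$ is an equivariant isomorphism of
$\cO\otimes M$ onto $\Delta_\ga^{-1}\cO$. Summation over $G_\ga$ identifies
the coinvariants of the latter with its invariants, which are
$\cO^{G_\ga}$.

2) This follows from (\ref{back}), since $F$ meets every cycle exactly when
it contains the backward arrows of some ordering.

3) The image is generated by the $N$ linearly dependent forms $u_e$. So it
is a proper ideal with $N-1$ generators. Now consider the $N$ orderings
obtained by cutting the cycle at one arrow. They occur in (\ref{swap}) only
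with coefficients in the maximal ideal of $\cO$, so they are linearly
independent modulo this ideal. Hence $\tU_\ga$ needs at least $N$
generators.
\end{proof}

\section{Ladder identities}\label{sect:ladders}

A \emph{string} is an oriented path of $\Gamma$ whose vertices are distinct
and of one colour. Given a height function, the \emph{centre} $c(X)$ of a
string $X$ is the mean height of its vertices. We write $\nu(Y,X)$ for the
number of arrows from $Y$ to $X$.

Putting $x=y$ in (\ref{ladder}) gives two strings $X$ and $Y$, with heights
in $[-kL,kL]$ and $[-k'L,k'L]$ respectively. We call this pair a
\emph{ladder with $m$ rungs}. The arrows between $X$ and $Y$ are, for
$1\le i\le m$ and with heights measured in units of $L$,
\begin{align*}
\sa_i&:\ (X,\ k-2m+2i)\longrightarrow(Y,\ -k'+2i-2),\\
\sbb_i&:\ (Y,\ k'-2m+2i)\longrightarrow(X,\ -k+2i-2).
\end{align*}
Since $k,k'\ge m-1$, there is an oriented cycle $C_i$ formed by $\sbb_i$, a
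path in $X$, the arrow $\sa_i$, and a path in $Y$. The two paths may be
empty.

\begin{prop}\label{necessary}
Let $q$ be such that the vertices of a given ladder are distinct. Then the
elements of $\Imm\pi$ satisfy its ladder condition. If $g=1$, so do the
elements of $Sh$.
\end{prop}

\begin{proof}
Make the substitution (\ref{ladder}) in a term of (\ref{pi}). The
denominators remain nonzero and prime to $x-y$. The term vanishes if an
arrow of $X$ or $Y$ is backward. Otherwise, since each $C_i$ has a backward
arrow, one of $\sa_i,\sbb_i$ is backward for each $i$. This gives $m$
factors $x-y$.

If $g=1$, we may assume $(k,k')=(m,m-1)$. Let $A\in Sh$ and make the first
line of the substitution. By (\ref{wheel}), the result vanishes when a
variable of colour $\be$ equals $xq^{jL}$, for $j=1-m,3-m,\dots,m-1$. The
second line turns $m$ of the resulting coprime linear factors into
multiples of $x-y$.
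\end{proof}

This proves Thm.~\ref{main}, 1). The next lemma is the only point of the
sufficiency proof where (D) is needed.

\begin{lemma}\label{sub}
Assume {\rm(D)}. Let $X,Y$ be strings of different colours in a
configuration with a height function. Suppose that $c(X)\ge c(Y)$ and
$m=\nu(Y,X)\ge1$. Then there are substrings $X'\subset X$ and $Y'\subset Y$
which form a ladder with $m$ rungs. In particular, every arrow from $Y$ to
$X$ goes from $Y'$ to $X'$, and $\nu(X,Y)\ge\nu(Y,X)$.
\end{lemma}

\begin{proof}
Let $\al,\be$ be the colours of $X,Y$. Shift the heights so that some arrow
from $Y$ to $X$ starts at height $0$. Let $X^\circ\subset X$ and
$Y^\circ\subset Y$ consist of the vertices of height congruent to $gL$,
respectively $0$, modulo $2L$. Every arrow from $Y$ to $X$ goes from
$Y^\circ$ to $X^\circ$. In units of $L$, let the heights in $X^\circ$ run
from $x_-$ to $x_+$, and those in $Y^\circ$ from $y_-$ to $y_+$.

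The mean heights of $X^\circ$ and $X$ differ by at most $L-d_\al$, and
those of $Y^\circ$ and $Y$ by at most $L-d_\be$. By (D), one of these two
bounds is zero. So $c(X^\circ)-c(Y^\circ)>-L$. This difference is a
multiple of $L$, and therefore
$$
x_-+x_+\ge y_-+y_+ .
$$
Let the arrows from $Y$ to $X$ start at $s,s+2,\dots,s+2m-2$. Then
$$
2m-2\le y_+-(x_-+g)\le x_+-y_--g .
$$
Put $t=\max(s-g,\,y_-+g)$. We have $s-g\le t\le s+g$ and
$t+2m-2\le x_+$. So we may take
$$
X'=[s-g,\ t+2m-2],\qquad Y'=[t-g,\ s+2m-2].
$$
These strings have the same centre. Their half-lengths $k,k'$ are at least
$m-1$, and $k+k'=g+2m-2$.
\end{proof}

Now attach an indeterminate to each arrow of a ladder, and denote it by the
same letter. Let $\sx_i$ and $\sy_i$ be the sums of the arrows of $C_i$
which lie in $X$ and in $Y$ respectively. Put
$$
\Theta=\begin{pmatrix}1&-1\end{pmatrix}
\begin{pmatrix}\sa_1&\sx_1\\-\sy_1&-\sbb_1\end{pmatrix}\cdots
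\begin{pmatrix}\sa_m&\sx_m\\-\sy_m&-\sbb_m\end{pmatrix}
\begin{pmatrix}1\\1\end{pmatrix}.
$$

\begin{lemma}\label{theta}
The polynomial $\Theta$ vanishes under $e\mapsto\bar u_e$. The arrows which
occur in any one of its monomials meet every oriented cycle of the ladder.
\end{lemma}

\begin{proof}
After the substitution, $\sa_i+\sbb_i+\sx_i+\sy_i=0$. So $(1,1)^t$ is an
eigenvector of each matrix, and $\Theta=0$.

A monomial comes from a sequence $\eta_0,\dots,\eta_m\in\{1,2\}$, the
$i$th matrix contributing an arrow from its entry $(\eta_{i-1},\eta_i)$.
Call this pair the type of $i$. Suppose that a cycle avoids all these
arrows, and that along it $\sbb_i$ is followed, after a path in $X$, by
$\sa_j$ with $j\ge i$. This path contains all the arrows of
$\sx_i,\dots,\sx_j$, so none of $i,\dots,j$ has type $(1,2)$. Moreover $i$
does not have type $(2,2)$. Hence $\eta_i=\dots=\eta_j=1$. As $j$ does not
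have type $(1,1)$, we get $j=i$, of type $(2,1)$.

Symmetrically, if $\sa_i$ is followed by $\sbb_j$ with $j\ge i$, then
$j=i$, of type $(1,2)$. So the index never increases along the cycle. It is
therefore constant and has both types, which is absurd.
\end{proof}

\begin{remark}
For a symmetric matrix, the expansion of $\Theta$ is a matrix form of the
sum over ``refined selections'' introduced in \cite{N1}.
\end{remark}

\section{Completeness of the vanishing conditions}\label{sect:proof}

\subsection{Specialization along strings}
Fix a configuration $\ga$ with a height function. A \emph{multisegment} is
a multiset $\mm=\{X_1,\dots,X_n\}$ of strings with sum $\ga$. For a string
$Z$, let $r_\mm(Z)$ be the number of the $X_s$ which contain $Z$. These
numbers determine $\mm$. Fix a total order on the multisegments such that
$r_{\mm'}\le r_\mm$ implies $\mm'\le\mm$. The first multisegment consists
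of single vertices.

Distribute the variables into blocks according to $\mm$. Send each variable
of the block $X_s$ to $x_s$ times the coordinate of its vertex. This gives
a surjection
$$
\phi:\cO\to\CC[[x_1-1,\dots,x_n-1]],
$$
whose kernel is generated by the $u_e$ for the arrows $e$ inside the
blocks. Its restriction $\phi_\mm$ to $\oSh_\ga$ does not depend on the
distribution. The image of $\phi_\mm$ is invariant under the group
$\Aut\mm$ which permutes equal strings. Note that $\phi(\Delta_\ga)\ne0$.

For a sequence $\XX=(X_1,\dots,X_n)$ of blocks, let $[\XX]$ be the ordering
which lists them in turn, each along its arrows. Say that $\XX$ is
\emph{ordered} if $c(X_1)\ge\dots\ge c(X_n)$.

\begin{lemma}\label{triang}
Let $\XX$ be ordered, with multisegment $\mm$, and let $p\in\cO$. Then
$\phi_{\mm'}\pi(p[\XX])=0$ for $\mm'>\mm$, and
$$
\phi_\mm\pi(p[\XX])=\sum_{\tau\in\Aut\mm}\tau\,\phi(p\,\zeta_\XX).
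$$
\end{lemma}

\begin{proof}
The terms of $\phi_{\mm'}\pi(p[\XX])$ correspond to distributions of the
variables into strings according to $\mm'$. Call these strings chains. By
(\ref{back}), a term vanishes unless no arrow inside a chain is backward
for $[\XX]$. We assume this from now on.

Let $Z$ be a string. Cut $\XX$ into a first part with centres $\ge c(Z)$
and a second part with centres $\le c(Z)$. Mark the variables of the first
part which lie at the initial vertex of $Z$, and those of the second part
which lie at its final vertex. By the inequalities on centres, a block has
a marked variable if and only if it contains $Z$, and it then has exactly
one. On the other hand, a chain containing $Z$ has a marked variable. It
has two if its portion over $Z$ crosses the cut. Hence
$r_{\mm'}(Z)\le r_\mm(Z)$, which proves the first claim.

Suppose that $\mm'=\mm$. Then every marked variable lies in a chain
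containing $Z$, and no portion over $Z$ crosses the cut. Take $Z=X_s$ and
cut just after the block $X_s$. The first variable of this block is marked,
so the whole block lies in one chain. There are as many chains as blocks,
so the chains are the blocks. This proves the second claim.
\end{proof}

By (\ref{back}), $\phi(\zeta_\XX)$ is a unit times
$\prod_{s<t}(x_s-x_t)^{o_{st}}$, where
$$
o_{st}=\nu(X_t,X_s)-|X_s\cap X_t| .
$$
Call two strings \emph{linked} if their union is a string different from
both. Suppose that $X_s$ and $X_t$ have the same colour. Then
$$
o_{st}={\mathbf 1}(\text{$X_s$ contains the successor of the end of $X_t$})
-{\mathbf 1}(\text{$X_s$ contains the start of $X_t$}).
$$
When $c(X_s)\ge c(X_t)$, this is $-1$ if $X_s=X_t$, it is $1$ if the
strings are linked, and it is $0$ otherwise.

For each $\mm$, fix an ordered sequence $\XX$ in which equal strings are
consecutive. Let $\cE(\mm)$ be the image of $\cO[\XX]$ in $\tU_\ga$, and put
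$$
\Omega_\mm=\prod_{s<t,\ X_s\ne X_t}(x_s-x_t)^{o_{st}} .
$$
This polynomial is $\Aut\mm$-invariant. Every invariant series is the
symmetrization of a series divided by the Vandermonde determinant of
$\Aut\mm$. So Lemma \ref{triang} gives
\begin{equation}\label{lead}
\phi_\mm\pi\,\cE(\mm)=\Omega_\mm\cdot\CC[[x_1-1,\dots,x_n-1]]^{\Aut\mm}.
\end{equation}

\begin{prop}\label{local}
Assume {\rm(D)}, and let $\ga$ have a height function ($q$ may be a root of
unity). Let $J\subset\oSh_\nn$ be the ideal defined by the conditions of
the ladders contained in $\ga$. Then $J_\ga=(\Imm\pi)_\ga$. More precisely,
if $A\in J_\ga$ is killed by $\phi_{\mm'}$ for all $\mm'>\mm$, then
$A\in\sum_{\mm'\le\mm}\pi\,\cE(\mm')$.
\end{prop}

\begin{proof}
We have $(\Imm\pi)_\ga\subset J_\ga$ by Prop.~\ref{necessary}. Let $A$ be
as in the last sentence. We claim that $\Omega_\mm$ divides $\phi_\mm(A)$.

Suppose that $X_s$ and $X_t$ are linked. The restriction of $\phi_\mm$ to
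$x_s=x_t$ factors through $\phi_{\mm'}$, where $\mm'>\mm$ is obtained by
replacing these two strings by their union and their intersection. So
$x_s-x_t$ divides $\phi_\mm(A)$. Suppose next that $s<t$ and that $X_s,X_t$
have different colours. Then Lemma \ref{sub} and the ladder condition show
that $(x_s-x_t)^{\nu(X_t,X_s)}$ divides $\phi_\mm(A)$. These factors are
pairwise coprime, which proves the claim.

By (\ref{lead}) and Lemma \ref{triang}, we can subtract from $A$ an element
of $\pi\,\cE(\mm)$ so that the result is killed by $\phi_{\mm'}$ for all
$\mm'\ge\mm$. We conclude by induction on $\mm$, since $\phi_\mm$ is
injective for the first multisegment.
\end{proof}

An inclusion of ideals can be checked in the completions. So, for $q$ not a
root of unity, (D) implies that the ladder conditions characterize
$\Imm\pi$.

\subsection{The converse}
Suppose that (D) fails for $\al,\be$. Then $a_{\al\be}<0$, and neither of
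$d_\al,d_\be$ divides the other. Take four strings $X_1,Y_1,X_2,Y_2$, of
colours $\al,\be,\al,\be$. Let the differences between their final and
initial heights be twice
$$
(g-1)L+d_\al,\qquad d_\be,\qquad gL-d_\al,\qquad L-d_\be
$$
respectively. Place them so that an arrow goes from the end of each to the
start of the next. The four numbers add up to $2gL$, so an arrow also goes
from the end of $Y_2$ to the start of $X_1$.

We check that this configuration $\ga$ is a chordless cycle. The heights in
$X_1$ and $X_2$ differ by $2d_\be\not\equiv0$ modulo $2d_\al$. Those in
$Y_1$ and $Y_2$ differ by $-2d_\al\not\equiv0$ modulo $2d_\be$. So strings
of the same colour are disjoint, and no arrow joins them. Let $Z,Z'$ be
consecutive strings. The arrow from the end of $Z$ to the start of $Z'$ is
the only one from $Z$ to $Z'$. An arrow from $Z'$ to $Z$ would cut off
pieces of the two strings with half-lengths $i\in d_\al\ZZ$ and
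$j\in d_\be\ZZ$, where $i+j=gL$. Both would be multiples of $L$. This is
impossible, since $i<gL$ and $j<L$.

Thus $\ga$ contains no ladder. Some $A\in\oSh_\nn$ therefore vanishes on
the loci of all ladders and is nonzero at $\ga$. A high power of $A$
satisfies every ladder condition. It is not in $\Imm\pi$, by Lemma
\ref{basic}. This completes the proof of Thm.~\ref{main}, 2).

If the matrix satisfies (D) but is not strongly symmetrizable, then $g\ge2$
for some pair. In that case let $\ga$ be the ladder with
$(m,k,k')=(1,1,g-1)$. In both cases, $\ga$ is a chordless cycle with at
least two vertices of each of its two colours. It contains no wheel, so
$Sh_\ga=\oSh_\ga\ne(\Imm\pi)_\ga$. By Lemma \ref{basic}, $\Ker\pi$ is
nonzero at $\ga$ and zero at every proper subconfiguration. So it is not
generated by elements of the degrees $(1-a_{\al\be})\al+\be$. This proves
Thm.~\ref{main}, 4).

\begin{remark}
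Filtrations by specializations go back to \cite{FS,FO}, and the comparison
of strings through their centres follows \cite{N1}. The order on
multisegments is Zelevinsky's \cite{Z}. Localizing first allows us to use
one order of the strings for all colours at once.
\end{remark}

\section{Application to the presentation of the algebra of currents}
\label{sect:pres}

In this section $q$ is not a root of unity and (D) holds. Given a ladder
$(X,Y)$, write $\Theta=\sum_\mu c_\mu\,\mu$ as a sum of monomials. By Lemma
\ref{theta}, we can choose for each $\mu$ an ordering $\si_\mu$ whose
backward arrows all occur in $\mu$. We take $[YX]$ for
$\mu=\prod\sa_i$ and $[XY]$ for $\mu=\prod\sbb_i$. Let $\Pi$ be the product
of the $u_{ab}$ over the ordered pairs $a\ne b$ which are not arrows. Let
$\Delta$ be the product of the Vandermonde determinants of the two colours.
Define
\begin{equation}\label{rho}
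\rho=\sum_\mu c_\mu\,
\frac{\mu(\bar u)\,\Pi}{\Delta\,\zeta_{\si_\mu}}\;[\si_\mu].
\end{equation}
The coefficients are polynomials, and $\pi(p\rho)=0$ for all $p$ because
$\Theta(\bar u)=0$.

Call an ordering \emph{broken} if some arrow of $X$ or $Y$ is backward. For
$\mu$ other than the two monomials above, $\si_\mu$ has fewer than $m$
backward arrows between $X$ and $Y$. The cycles $C_i$ then show that it is
broken. The coefficient of $[YX]$ in $\rho$ is a unit at the ladder. So, at
the ladder, $\rho=0$ expresses $[YX]$ through $[XY]$ and broken orderings.

Let $U'$ be the quotient of $\tU$ by the ideal generated by all the
$p\rho$. Its components are again modules over the rings $P^G$.
Thm.~\ref{main}, 3) follows from the next proposition.

\begin{prop}
For every $\ga$, the map $\pi$ is injective on $U'_\ga$.
\end{prop}

\begin{proof}
We argue by induction on the number of variables. Configurations of one
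colour are covered by Lemma \ref{basic}. We now regard the $\cE(\mm)$ as
subspaces of $U'_\ga$. For any sequence of blocks, put
$$
\omega(\XX)=\sum_{s<t}|X_s|\,|X_t|\,\big(c(X_s)-c(X_t)\big).
$$
If consecutive blocks are replaced by a sequence with the same sum, then
$\omega$ changes by the difference of its values on the two subsequences.
An ordered sequence has $\omega\ge0$, with equality only if all its centres
agree. A configuration has at most one multisegment with equal centres,
since strings with the same centre are nested as soon as they meet.

Write $\equiv$ for congruence modulo the $\cO[\XX']$ with
$\omega(\XX')>\omega(\XX)$. We shall prove three rules.
\begin{itemize}
\item[(a)] $p[\XX]\equiv0$ if $\phi(p)=0$.
\item[(b)] $p[\XX]\equiv0$ if $c(X_s)<c(X_{s+1})$ for some $s$.
\item[(c)] Let $c(X_s)=c(X_{s+1})$, and let $\XX'$ be obtained by
exchanging these blocks. Then $p[\XX]\equiv p\eta[\XX']$, where $\eta$ is a
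unit such that $\phi(\eta\zeta_{\XX'})=\phi(\zeta_\XX)$.
\end{itemize}
Such a unit $\eta$ exists by Lemma \ref{sub} and the computation of
$o_{st}$.

These rules imply the proposition. Indeed, $\omega$ takes finitely many
values, so (b) and (c) show that the $\cE(\mm)$ span $U'_\ga$. By (a), and
by (c) applied to equal strings, the class for $\equiv$ of an element
$u\in\cE(\mm)$ depends only on the symmetrization $\phi_\mm\pi(u)$.
Proceeding by increasing $\omega$, we can therefore write any element as
$\sum u_\mm$, where each $u_\mm\in\cE(\mm)$ is either zero or satisfies
$\phi_\mm\pi(u_\mm)\ne0$. If $\mm$ is the last multisegment with
$u_\mm\ne0$, Lemma \ref{triang} gives $\phi_\mm\pi(\sum u_{\mm'})\ne0$.

Each rule concerns one block or two consecutive blocks. It is enough to
prove it in the configuration $\ga'$ formed by these blocks, and then to
multiply by the others. Suppose first that $\pi$ is known to be injective
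on $U'_{\ga'}$. By Prop.~\ref{local}, this space is spanned by ordered
sequences, which gives (b). In (a) and (c), let $\mm$ be the multisegment
of the blocks concerned. The image under $\pi$ of the difference of the two
sides is killed by all the $\phi_{\mm'}$ with $\mm'\ge\mm$. So this
difference lies in $\sum_{\mm'<\mm}\cE(\mm')$. Each such $\mm'$ has
$\omega>0$, which gives (a) and (c).

By induction, the only case left is (b) and (c) for $\ga'=\ga=X+Y$, where
$X,Y$ have different colours and $c(X)\ge c(Y)$. Put
$\cF=\sum_{\mm\ne\{X,Y\}}\cE(\mm)$. It is enough to show that
\begin{equation}\label{two}
[YX]\in\cO[XY]+\cF .
\end{equation}
This gives (b) at once. It also gives (c), because applying
$\phi_{\{X,Y\}}\pi$ determines the image under $\phi$ of the coefficient of
$[XY]$.

First, $\cO[\si]\subset\cF$ for every broken ordering $\si$. Regard $\si$
as a sequence of one-vertex blocks, and let $e$ be a backward arrow of $X$
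or $Y$. As long as $e$ is backward, there are at least three blocks, so the
rules are available. Two blocks which contain the two ends of $e$ have
strictly decreasing centres, so (b) and (c) are never applied to them.
Hence $e$ remains backward throughout the straightening, which ends in
$\cF$.

Next, by (\ref{swap}), a variable $a$ of $X$ can be moved to the left past
a variable $b$ of $Y$, at the cost of a factor in $\cO$, unless there is an
arrow $b\to a$. This proves (\ref{two}) if $\nu(Y,X)=0$. Otherwise, write
$X=X^-X'X^+$ and $Y=Y^-Y'Y^+$, with $X',Y'$ as in Lemma \ref{sub}. Such
moves give
$$
[YX]\in\cO[X^-Y^-Y'X'X^+Y^+].
$$
Modulo broken orderings, the relation $\rho$ of the ladder $(X',Y')$
replaces $Y'X'$ by a multiple of $X'Y'$. Further moves then lead to $[XY]$.
\end{proof}

\begin{remark}
Up to normalization, $\omega$ is the area bounded by a polygonal path.
Straightening by induction on such an area is borrowed from \cite{BS}.
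\end{remark}

\section{Conditions involving many simple roots}\label{sect:many}

We prove Thm.~\ref{many}. Let $Q$ be a finite quiver. Take a simple root
$\al_v$ for each vertex $v$, and two simple roots $\be_e,\be'_e$ for each
arrow $e:v\to v'$. Put
$$
d_{\al_v}=1,\quad d_{\be_e}=3,\quad d_{\be'_e}=4,\qquad
(\al_v,\be_e)=(\be_e,\be'_e)=(\be'_e,\al_{v'})=-12,
$$
and let all other pairs of distinct simple roots be orthogonal. Let $\ga$
consist of one string of each colour, with coordinates $q^h$ for the
following heights:
$$
\al_v:\ \{-2,0\},\qquad \be_e:\ \{-12,-6,0,6\},\qquad
\be'_e:\ \{-6,2,10\}.
$$
An arrow between different strings lowers the height by $12$. By
inspection, the only ones are
$$
(\al_v,0)\to(\be_e,-12),\qquad(\be_e,6)\to(\be'_e,-6),\qquad
(\be'_e,10)\to(\al_{v'},-2).
$$
So the graph of $\ga$ is obtained from $Q$ by stretching each vertex into
an arrow and subdividing each arrow.

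Substitute $z_a=q^{h(a)}x_v$ for the variables of colour $\al_v$, and for
those of colours $\be_e,\be'_e$ when $e$ starts at $v$. The last arrow of
the subdivision of $e:v\to v'$ then has $\bar u=x_v-x_{v'}$, and all other
arrows have $\bar u=0$. Part 2) of the theorem now follows from Lemma
\ref{basic}, 2).

For part 1), let $Q$ be an oriented cycle with $n$ vertices (a loop if
$n=1$). Then $\ga$ is a chordless cycle which uses all $3n$ colours. By
Lemma \ref{basic}, $\pi$ is neither injective nor surjective at $\ga$, but
is bijective at every proper subconfiguration. So the ideal generated by
the elements of $\Ker\pi$ which omit a colour vanishes at $\ga$, while
$\Ker\pi$ does not. Likewise, for each simple root $\al$, the ideal
$(\Imm\pi)_{\nn-n_\al\al}\otimes\oSh_{n_\al\al}$ of $\oSh_\nn$ contains an
element which is nonzero at $\ga$. The product of these elements is the
required $A$.
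\hfill\qed

\begin{remark}
For $n=1$, the matrix is
$\left(\begin{smallmatrix}2&-12&-12\\-4&2&-4\\-3&-3&2
\end{smallmatrix}\right)$.
For $Q$ without loops, the least order of vanishing of the specialized
numerators is the minimal size of a feedback arc set of $Q$. Computing this
number is NP-hard \cite{K}.
\end{remark}

\section{Roots of unity}\label{sect:roots}

We prove Thm.~\ref{roots}. Until sect.~\ref{sect:sharp}, we assume
$\ell>2r$. The ground ring $\Bbbk$ is either $R$ or its residue field
$\CC$, in which $q=\eps$. In finite type, (D) holds, $g=1$ for adjacent
simple roots, and $|(\al,\be)|\le r$ for $\al\ne\be$. In particular, the
vertices of a wheel are distinct. In each term of a shuffle product, a
wheel either lies within one factor or has a backward arrow. So $Sh$ is a
subalgebra, and $\cD\subset Sh$. Note also that $Sh$ is stable under taking
coefficients with respect to some of the variables.

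\subsection{An action of quantum $\mathfrak{sl}_2$}
Fix a simple root $\al$ and put $v=q_\al$. We may take $\al$ to be first in
the order, since this changes the product only by signs. Fix the variables
$w_j$ of the colours other than $\al$. Let $B$ be the ring of Laurent
polynomials in these variables, symmetric in each colour. Put
$m_j=-a_{\al\be}$, where $\be$ is the colour of $w_j$, and $\la=\sum m_j$.
Let $n$ be the number of $j$ with $m_j>0$.

Let $S_k$ be the component of $Sh$ with these variables $w_j$ and with $k$
variables $z_1,\dots,z_k$ of colour $\al$. For $A\in S_k$ and
$C\in\oSh_{b\al}$, we have
\begin{align*}
A*C&=\sum_{I\sqcup J}A(z_I)C(z_J)\prod_{j\in J}\Big(p_+(z_j)
\prod_{i\in I}\frac{z_i-v^2z_j}{z_i-z_j}\Big),\\
C*A&=\sum_{I\sqcup J}A(z_I)C(z_J)\prod_{j\in J}\Big(p_-(z_j)
\prod_{i\in I}\frac{z_j-v^2z_i}{z_j-z_i}\Big),
\end{align*}
where
$$
p_+(z)=\prod_{m_j>0}(v^{-m_j}z-w_j),\qquad
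p_-(z)=\prod_{m_j>0}(z-v^{-m_j}w_j).
$$
Let $W_k\subset S_k$ consist of the elements which are polynomials of
degree $<n$ in each $z_i$. Put $S_k^+=\sum_{b\ge1}S_{k-b}*\oSh_{b\al}$. For
$\bt=(t_j)$ with $0\le t_j\le m_j$ and $\sum t_j=k$, let $\ev_\bt$
substitute for $z_1,\dots,z_k$ the values
$$
w_jv^{m_j-2s},\qquad 0\le s<t_j .
$$

\begin{lemma}\label{division}
We have $S_k=W_k\oplus S_k^+$. The space $S_k^+$ is the common kernel of
the $\ev_\bt$ on $S_k$, and is spanned by the
$S_{k-b}*(z_1\cdots z_b)^e$ with $b\ge1$, $e\in\ZZ$. Moreover, $W_k=0$ for
$k>\la$.
\end{lemma}

\begin{proof}
Let $A\in S_k$, and let $e$ be the largest exponent of a single $z_i$ in
$A$. Let $b$ be maximal such that the coefficient $A'\in S_{k-b}$ of
$(z_1\cdots z_b)^e$ is nonzero. The exponents in $A'$ are $<e$. Suppose
that $e\ge n$, and let the variables tend to infinity one at a time in
$A'*(z_1\cdots z_b)^{e-n}$. We find that its exponents are $\le e$, and
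that at most $b$ of them equal $e$ in any monomial. The coefficient of
$(z_1\cdots z_b)^e$ is $A'$ times a power of $v$. So a subtraction lowers
$(e,b)$ lexicographically, and we can make all exponents $<n$.

We remove the negative exponents in the same way, taking for $e<0$ the
smallest exponent and using $A'*(z_1\cdots z_b)^e$. This is possible
because $p_+(0)$ is a unit of $B$, and it keeps the exponents $<n$. So
$W_k$ and the stated products span $S_k$.

Each $\ev_\bt$ kills $S_k^+$. Indeed, in a term of $A*C$, consider a
variable of $J$ for which $s$ is minimal. If $s=0$, then $p_+$ vanishes
there. If $s>0$, a factor $z_i-v^2z_j$ vanishes.

It remains to show that an element $A\in W_k$ killed by all the $\ev_\bt$
is zero. For $0\le t_j\le m_j$ and $\sum t_j\le k$, let $A_\bt$ be obtained
by substituting only $\sum t_j$ of the variables. We show that $A_\bt=0$ by
descending induction on $\sum t_j$. As a polynomial in one further
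variable, $A_\bt$ has degree $<n$. It vanishes at the $n$ points
$w_jv^{m_j-2t_j}$, $m_j>0$: by induction if $t_j<m_j$, and by (\ref{wheel})
if $t_j=m_j$. So it is zero. When $k>\la$ there is no $\ev_\bt$, and the
same argument gives $W_k=0$.
\end{proof}

When there are no variables $w_j$, the lemma shows that
$\oSh_{k\al}\subset\cD$. So $\cD$ is generated by the $\oSh_{k\al}$, and
each $\cD_\nn$ is an ideal of $\oSh_\nn$.

Now let $\Bbbk=R$, and let $1_b$ be the constant $1$ in $\oSh_{b\al}$. For
$A\in W_k$, put
$$
EA=1_1*A-v^{\la-2k}A*1_1,\qquad
FA=-\frac{A|_{z_k=0}}{(v-v^{-1})\,p_+(0)} ,
$$
with $FA=0$ if $k=0$. The terms of degree $n$ cancel in $EA$, so
$EA\in W_{k+1}$. Clearly $FA\in W_{k-1}$. Both operators are $B$-linear.
Putting $z_{k+1}=0$ in the product formulas gives
$$
(EA)|_{z_{k+1}=0}=E(A|_{z_k=0})+(v^{2k-\la}-v^{\la-2k})\,p_+(0)A .
$$
That is, $[E,F]=[2k-\la]_v$ on $W_k$, where
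$[i]_v=(v^i-v^{-i})/(v-v^{-1})$.

\begin{lemma}\label{reflect}
The divided powers $E^{(b)}=E^b/[b]^!_v$ and $F^{(b)}=F^b/[b]^!_v$ preserve
$\bigoplus_kW_k(R)$. If $\la<2k\le2\la$, there is a $B$-linear isomorphism
$W_{\la-k}(R)\cong W_k(R)$, and
\begin{equation}\label{decomp}
W_k(R)\subset S_k^++\sum_{b\ge1}1_b*S_{k-b}.
\end{equation}
\end{lemma}

\begin{proof}
The space $\bigoplus S_k^+$ is stable under left multiplication by $1_1$.
So $E^bA$ is the projection of $(1_1)^{*b}*A$ to $W_{k+b}$. Since
$(1_1)^{*b}=v^{b(b-1)/2}[b]^!_v\,1_b$, the element $E^{(b)}A$ is a unit
multiple of the projection of $1_b*A$.

Let $\ell'$ be the order of $\eps^{2d_\al}$. Then $\ell'>m_j$ for all $j$.
At $q=\eps$, for $A\in W_k$ with $k\ge\ell'$, consider
$$
A(x,v^2x,\dots,v^{2(\ell'-1)}x,z_{\ell'+1},\dots,z_k).
$$
This polynomial has degree at most $\ell'(n-1)$ in $x$. By (\ref{wheel}),
it vanishes at the $\ell'n$ points $x=w_jv^{m_j+2s}$, where $m_j>0$ and
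$0\le s<\ell'$. So it is zero. Putting $x=0$, we find that $F^{\ell'}$ is
divisible by $q-\eps$ on $\bigoplus W_k(R)$. Since $[b]^!_v$ vanishes at
$\eps$ to the order $\lfloor b/\ell'\rfloor$, the $F^{(b)}$ preserve this
module.

Thus $\bigoplus W_k(R)$ is a lattice, stable under divided powers, in an
integrable module over $U_v\mathfrak{sl}_2$. The summand $W_k$ has weight
$2k-\la$. By \cite[5.2.1--5.2.3]{L}, there is an isomorphism between
opposite weight spaces which, like its inverse, is a
$\ZZ[v^{\pm1}]$-combination of products of divided powers. It restricts to
an isomorphism $W_{\la-k}(R)\to W_k(R)$. By the commutation formula
\cite[3.1.9]{L}, it is a combination of operators $E^{(b)}F^{(b')}$ with
$b-b'=2k-\la>0$. This gives (\ref{decomp}).
\end{proof}

We can now prove that $Sh_\nn(R)=\cD_\nn(R)$, by induction on $\nn$. For
$\nn\ne0$, positive definiteness gives a simple root with $(\al,\nn)>0$.
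This means that $k=n_\al$ satisfies $2k>\la$. Lemma \ref{division} and
(\ref{decomp}) then express $S_k(R)$ through products of elements of
smaller degree and elements of one colour.

\subsection{The special fibre}
The module $Sh(R)$ is saturated in $\oSh(R)$. So its reduction modulo
$q-\eps$ embeds in $Sh(\CC)$, with image $\cD(\CC)$. We show by induction
that $Sh_\nn(\CC)=\cD_\nn(\CC)$. Choose $\al$ and $k$ as above. From now on
$B$ is taken over $\CC$.

By induction, $S_k^+(\CC)\subset\cD_\nn(\CC)$. So we may assume $k\le\la$.
Put $T=Sh_\nn(\CC)/\cD_\nn(\CC)$. By Lemma \ref{division}, $T$ is the
quotient of $W_k(\CC)$ by the reduction of $W_k(R)$. By Lemma
\ref{reflect}, this reduction is isomorphic to that of $W_{\la-k}(R)$. The
latter is $W_{\la-k}(\CC)$, by induction. We thus have an exact sequence of
finitely generated $B$-modules
\begin{equation}\label{ext}
0\to W_{\la-k}(\CC)\to W_k(\CC)\to T\to0 .
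\end{equation}

\begin{lemma}\label{support}
The support of $T$ in $\Spec B$ has codimension at least $2$. It does not
contain the projection of any wheel locus, whatever the number of variables
of colour $\al$.
\end{lemma}

\begin{proof}
Let $w$ be in the support, and let $\ga$ be a configuration above it with
$T_\ga\ne0$. Since $T$ is a quotient of $S_k/S_k^+$, Lemma \ref{division}
shows that $\ga$ is obtained from $w$ by one of the substitutions
$\ev_\bt$. By Props.~\ref{necessary} and \ref{local}, $\ga$ has no height
function. We shall construct one when $w$ is a general point of a
hypersurface, or of the projection of a wheel locus.

The Dynkin diagram is a tree. Put $\kappa_\al=0$, and
$\kappa_\be=\kappa_{\be'}+(\be',\be)$ when $\be'$ is the neighbour of $\be$
in the direction of $\al$. Multiply the coordinate of each vertex of colour
$\be$ by $q^{-\kappa_\be}$, and let $y_j$ be the new coordinate of $w_j$.
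An arrow from colour $\be$ to colour $\be'$ now multiplies the coordinate
by $q^{2c}$, where
$$
c=\begin{cases}d_\be&\text{if $\be'=\be$,}\\
0&\text{if it points away from $\al$,}\\
(\be,\be')&\text{if it points towards $\al$.}\end{cases}
$$
Every variable of $\ga$ has a coordinate $y_jq^{-2s}$. Here $s=0$ for $w_j$
itself, and $0\le s\le r-d_\al$ for the variables of colour $\al$ which
$\ev_\bt$ attaches to $w_j$. Suppose that two variables, with data $(j,s)$
and $(j',s')$, lie at the same vertex (put $c=0$) or are joined by an arrow
from the first to the second. Then $y_{j'}=q^{2(c+s'-s)}y_j$. In each case,
the bounds above give $|c+s'-s|\le r$.

Suppose that there are integers $c_j$ such that
\begin{equation}\label{good}
y_{j'}=q^{2i}y_j,\ \ |i|\le r\quad\Longrightarrow\quad c_{j'}-c_j=i .
\end{equation}
Then $h=2(c_j-s)+\kappa_\be$, where $\be$ is the colour of the variable, is
a height function on $\ga$.

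Divide the $y_j$ into classes modulo $q^{2\ZZ}$. Since $\ell>2r$, we can
satisfy (\ref{good}) on a class which has at most two indices. We can also
satisfy it on a class contained in a set $\{y,q^2y,\dots,q^{2r}y\}$. At a
general point of a hypersurface, every class has at most two indices. At a
general point of the projection of a wheel locus, the only class with
several indices comes from the wheel. The string of a wheel lies in a set
$\{y,\dots,q^{2r}y\}$, and its remaining vertex has the same new coordinate
as one end of the string. So (\ref{good}) can be satisfied in both cases.
\end{proof}

Let $H$ be the free $B$-module of all symmetric polynomials in $\la-k$
variables, of degree $<n$ in each. The quotient $H/W_{\la-k}(\CC)$ embeds
in a direct sum of coordinate rings of wheel loci. These rings are domains,
so Lemma \ref{support} gives $\Hom_B(T,H/W_{\la-k}(\CC))=0$. Since $B$ is
regular, it also gives $\Ext^1_B(T,H)=0$. Hence
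$\Ext^1_B(T,W_{\la-k}(\CC))=0$, and (\ref{ext}) splits. But $W_k(\CC)$ is
torsion-free and $T$ is a torsion module. So $T=0$, which proves
Thm.~\ref{roots}, 1).

\subsection{The case $\ell=2r$}\label{sect:sharp}
Take two variables $z_1,z_2$ of a colour $\be$ with $d_\be=r$, so that
$q_\be^2=-1$. Take two further variables $w,w'$. If $r=1$, give them the
colours of two different neighbours of $\be$. If $r>1$, give both the
colour of a short neighbour of $\be$. Such choices exist outside types
$A_1$ and $A_2$.

In this degree every wheel lies in the hyperplane $z_1+z_2=0$, so
$z_1+z_2\in Sh$. At the point
$(z_1,z_2,w,w')=(q_\be^{-1},q_\be,1,-1)$, we have the two cycles
$$
z_1\to z_2\to w\to z_1,\qquad z_2\to z_1\to w'\to z_2 .
$$
Consider a term of a product of elements of one colour. It is regular at
this point. If $z_1$ and $z_2$ belong to the same factor, then an arrow at
$w$ and an arrow at $w'$ are backward. Otherwise, one of the two arrows
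between $z_1$ and $z_2$ is backward, and the cycle through the other one
has a second backward arrow. So every element of $\cD$ vanishes to order at
least $2$ at this point. Hence $z_1+z_2\notin\cD$, which proves
Thm.~\ref{roots}, 2).
\hfill\qed

\begin{remark}
Actions of quantum $\mathfrak{sl}_2$ on spaces of symmetric polynomials of
bounded degree are familiar from hypergeometric solutions of the qKZ
equations \cite{TV}. The use of a simple root with $(\al,\nn)>0$ to exclude
new generators follows an argument of Sevenhant and Van den Bergh for Hall
algebras \cite{SV}.
\end{remark}

\begin{thebibliography}{HT2}

\bibitem[BS]{BS} I. Burban, O. Schiffmann, \emph{On the Hall algebra of an
elliptic curve, I}, Duke Math. J. 161 (2012).

\bibitem[DJ]{DJ} J. Ding, N. Jing, \emph{On a combinatorial identity},
arXiv:math/9906077.

\bibitem[E]{E} B. Enriquez, \emph{On correlation functions of Drinfeld
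currents and shuffle algebras}, arXiv:math/9809036.

\bibitem[FO]{FO} B. Feigin, A. Odesskii, \emph{Vector bundles on an
elliptic curve and Sklyanin algebras}, Amer. Math. Soc. Transl. Ser. 2, 185
(1998).

\bibitem[FS]{FS} B. Feigin, A. Stoyanovsky, \emph{Quasi-particles models
for the representations of Lie algebras and geometry of flag manifold},
arXiv:hep-th/9308079.

\bibitem[HN]{HN} D. Hernandez, A. Negu\c t, \emph{Borel and shifted
category $\mathcal O$}, arXiv:2603.00928.

\bibitem[HT1]{HT1} Y. Hu, A. Tsymbaliuk, \emph{Shuffle algebras and their
integral forms: specialization map approach in types $B_n$ and $G_2$},
arXiv:2305.00810.

\bibitem[HT2]{HT2} Y. Hu, A. Tsymbaliuk, \emph{Shuffle algebras and their
integral forms: specialization map approach in types $C_n$ and $D_n$},
arXiv:2503.22535.

\bibitem[K]{K} R. Karp, \emph{Reducibility among combinatorial problems},
in: Complexity of Computer Computations, Plenum, 1972.

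\bibitem[L]{L} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[N1]{N1} A. Negu\c t, \emph{Quantum loop groups for symmetric
Cartan matrices}, arXiv:2207.05504.

\bibitem[N2]{N2} A. Negu\c t, \emph{Quantum loop groups for arbitrary
quivers}, arXiv:2209.09089.

\bibitem[N3]{N3} A. Negu\c t, \emph{A new new coproduct on quantum loop
algebras}, arXiv:2602.01130.

\bibitem[NT1]{NT} A. Negu\c t, A. Tsymbaliuk, \emph{Quantum loop groups and
shuffle algebras via Lyndon words}, Adv. Math. 439 (2024).

\bibitem[NT2]{NT2} A. Negu\c t, A. Tsymbaliuk, \emph{Scary wheels (and
super shrubs)}, arXiv:2609.00726.

\bibitem[SV]{SV} B. Sevenhant, M. Van den Bergh, \emph{A relation between a
conjecture of Kac and the structure of the Hall algebra}, J. Pure Appl.
Algebra 160 (2001).

\bibitem[TV]{TV} V. Tarasov, A. Varchenko, \emph{Geometry of
$q$-hypergeometric functions, quantum affine algebras and elliptic quantum
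groups}, Ast\'erisque 246 (1997).

\bibitem[T]{T} A. Tsymbaliuk, \emph{Shuffle approach towards quantum affine
and toroidal algebras}, arXiv:2209.04294.

\bibitem[Z]{Z} A. Zelevinsky, \emph{Induced representations of reductive
$p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
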